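# Non-negative linearization of continuous $q$-Jacobi polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $0<q<1$ we determine all $\alpha,\beta>-1$ for which the continuous $q$-Jacobi polynomials have non-negative linearization coefficients. The condition consists of two explicit inequalities, and a similar criterion holds for each individual product. The proof rests on a three-term recurrence for the coefficients, which we extract from the second-order $q$-difference operator. The resulting parameter region grows strictly with $q$. It tends to the previously known region $\alpha\ge\beta$, $\alpha+\beta\ge-1$ as $q\to0$, and to Gasper's region for Jacobi polynomials as $q\to1$.

## 0. Introduction

This paper is concerned with the signs of the coefficients in the expansion
$$p_m\,p_n=\sum_k g(m,n;k)\,p_k ,$$
where the $p_n$ are the monic continuous $q$-Jacobi polynomials with parameters $\alpha,\beta>-1$ and base $0<q<1$. Non-negativity of these coefficients is what gives a family of orthogonal polynomials a positive convolution, or hypergroup, structure on its set of degrees (cf. [A, Lecture 5], [L]). We show that all the coefficients are non-negative as soon as $g(1,1;1)$ and $g(2,2;2)$ are, and we write these two conditions explicitly (Theorem 4.2). More precisely, for $\alpha\ge\beta$ and $2\le m\le n$, the single coefficient $g(m,n;n-m+2)$ decides whether $p_mp_n$ has a non-negative expansion (Theorem 4.1). We also find how the answer depends on $q$ (Theorem 5.2).

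The use of a recurrence in $k$ for problems of this kind goes back to Hylleraas [H], who found one for Jacobi polynomials. Gasper [G1], [G2] obtained positivity from it by an induction that starts at both ends of the range of $k$. Kahler [K] simplified Gasper's argument and treated strict positivity. We follow Gasper's induction scheme. What has to be supplied is a $q$-analogue of the recurrence, together with a formula for the third highest coefficient from which its dependence on $m$ and $n$ can be read off. We obtain the recurrence by moving a $q$-shift from one factor of a triple product to the other two. No $q$-hypergeometric summation or transformation formulas are needed for this.

Several cases of the problem were settled before. For $q=1$ the complete answer is Gasper's theorem [G2]. For $0<q<1$ and $\alpha=\beta$ the coefficients are explicit products, by Rogers' formula (cf. [GR, §8.5]). For general $\alpha,\beta$, Rahman [R] expressed them as ${}_{10}\varphi_9$ series. Through his work and that of Gasper [G3], they are known to be non-negative on
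$$\Delta:=\{(\alpha,\beta)\mid \alpha\ge\beta>-1,\ \alpha+\beta\ge-1\}.$$
See Szwarc [S] for general sufficient conditions in terms of recurrence coefficients. To our knowledge, the exact region has not been determined for any $q<1$. It turns out to lie strictly between $\Delta$ and Gasper's region. We do not treat the general four-parameter Askey–Wilson polynomials.

Section 1 recalls the facts about continuous $q$-Jacobi polynomials that we use. In section 2 we state the recurrence and reduce the problem to the coefficients near the two ends of the expansion. These are computed in section 3, and the main theorems follow in section 4. Section 5 deals with the dependence on $q$ and with some limit cases. The recurrence is proved in section 6.

## 1. Preliminaries on continuous $q$-Jacobi polynomials

Write $q=e^{-h}$ with $h>0$, and put
$$[x]:=\sinh(hx),\qquad \langle x\rangle:=\cosh(hx)\qquad(x\in\mathbb R).$$
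We use the addition formulas freely, in particular in the forms
$$\langle x+y\rangle-\langle x-y\rangle=2[x][y],\qquad [x+y][x-y]=[x]^2-[y]^2,\qquad \langle x+y\rangle\langle x-y\rangle=\langle x\rangle^2+[y]^2. \tag{1.1}$$
Throughout the paper $\alpha,\beta>-1$, and
$$r:=\tfrac12(\alpha+\beta),\qquad d:=\tfrac12(\alpha-\beta),\qquad \varepsilon:=[d]/[\tfrac12].$$
Thus $r>-1$ and $|d|<r+1$.

We identify polynomials in $X=z+z^{-1}$ with Laurent polynomials in $z$ that are invariant under $z\mapsto z^{-1}$. Let $p_n$ be the Askey–Wilson polynomial of degree $n$, monic in $X$, with base $q$ and parameters
$$a:=q^{\alpha+1/2},\qquad b:=-q^{\beta+1/2},\qquad q^{1/2},\qquad -q^{1/2}.$$
This is the *continuous $q$-Jacobi polynomial*. With $x=X/2$, it is a positive multiple of each of the two customary versions $P_n^{(\alpha,\beta)}(x;q)$ and $P_n^{(\alpha,\beta)}(x\mid q^2)$. The following three facts are specializations of the basic properties of Askey–Wilson polynomials (cf. [AW], [GR, Ch. 7]).

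The recurrence relation is $Xp_n=p_{n+1}+b_np_n+\gamma_np_{n-1}$, where
$$b_n=-\frac{2\langle\frac12\rangle[d][r]}{[n+r][n+r+1]},\qquad 
\gamma_n=\frac{[n][n+2r][n+\alpha][n+\beta]}{[n+r-\frac12][n+r]^2[n+r+\frac12]} . \tag{1.2}$$
In $b_0$ the factor $[r]$ is to be cancelled, and in $\gamma_1$ the quotient $[2r+1]/[r+\frac12]$ stands for $2\langle r+\frac12\rangle$. All these coefficients are then real analytic in $\alpha,\beta>-1$, and $\gamma_n>0$ for $n\ge1$. Note that $[n+\alpha][n+\beta]=[n+r]^2-[d]^2$.

For our parameters the $q$-difference equation takes the form
$$Yp_n=\lambda_np_n,\qquad \lambda_n:=\langle n+r+\tfrac12\rangle, \tag{1.3}$$
where
$$Yf(z):=A(z)f(qz)+A(z^{-1})f(q^{-1}z),\qquad A(z):=\frac{(1-az)(1-bz)}{2q^{r+1/2}(1-z^2)} .$$
Here the constant $A(z)+A(z^{-1})=\lambda_0$ has been absorbed into the eigenvalue.

Finally, let $I$ be the linear functional on $\mathbb C[X]$ with $I(p_n)=\delta_{n0}$. Then $I(p_mp_n)=\delta_{mn}H_n$, where $H_n:=\gamma_1\cdots\gamma_n>0$. If $|a|,|b|<1$, then $I(f)$ is a non-zero constant multiple of
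$$\oint_{|z|=1} f(z)\,w(z)\,\frac{dz}{z},\qquad w(z):=w_+(z)w_+(z^{-1}),\quad w_+(z):=\frac{(z^2;q^2)_\infty}{(az;q)_\infty(bz;q)_\infty}, \tag{1.4}$$
with $(x;q)_\infty:=\prod_{j\ge0}(1-xq^j)$.

## 2. A recurrence for the linearization coefficients

We have
$$g(m,n;k)\,H_k=I(p_mp_np_k), \tag{2.1}$$
and the right-hand side is symmetric in $m,n,k$. In particular $g(m,n;k)=0$ unless $|n-m|\le k\le m+n$.

When $m$ and $n$ are fixed, we write $g_k:=g(m,n;k)$ and
$$N:=m+n,\qquad \ell:=|n-m|,\qquad U:=\langle N+2r+1\rangle,\qquad V:=\langle \ell\rangle .$$
For $k\ge2$ we put
$$\theta_k:=\frac{(U-\langle k+1\rangle)(\langle k+1\rangle-V)}{[k+1]}\,\gamma_{k+1},\qquad 
\kappa_k:=\frac{(U-\langle k+2r\rangle)(\langle k+2r\rangle-V)}{[k+2r]},$$
$$\Psi(k):=\frac{(U-\langle k+2r\rangle)(\langle k\rangle-V)}{[k+r]} .$$
All the denominators are positive.

**Theorem 2.1** — *For $m,n\ge1$ and $k\ge2$ one has*
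$$\theta_k\,g_{k+1}=\varepsilon\,\bigl(\Psi(k+1)-\Psi(k)\bigr)\,g_k+\kappa_k\,g_{k-1}. \tag{2.2}$$

We postpone the proof to section 6. In the limit $q\to1$, relation (2.2) becomes the recurrence of Hylleraas.

**Lemma 2.2** — *Let $2\le m\le n$. Then $\theta_k>0$ and $\kappa_k>0$ for $\ell+2\le k\le N-2$. Moreover, there is an integer $k_0$ with $\ell+2\le k_0\le N-1$ such that*
$$\Psi(k+1)\ge\Psi(k)\quad(\ell+2\le k<k_0),\qquad \Psi(k+1)\le\Psi(k)\quad(k_0\le k\le N-2).$$

*Proof.* Since $2r>-2$, both $k+1$ and $k+2r$ lie strictly between $\ell$ and $N+2r+1$. This gives the first assertion.

For the second, regard $k$ as a real variable with $\ell+2\le k\le N-1$. It suffices to show that $\Psi$ first increases and then decreases, where either part may be empty. By (1.1),
$$\Psi(k)=\frac{4\,[\frac{N+1-k}{2}]\,[\frac{N+k+4r+1}{2}]\,[\frac{k+\ell}{2}]\,[\frac{k-\ell}{2}]}{[k+r]},$$
and every factor is positive.

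Suppose $\ell\ge1$. The second derivative of $\log[x]$ is $-h^2/[x]^2$, and
$$2[\tfrac{k-\ell}{2}]\le[k-\ell]<[k+r].$$
Hence the second derivative of $\log\Psi$ is negative, which proves the claim in this case.

Suppose $\ell=0$. Then
$$\frac{\Psi'(k)}{h\,\Psi(k)}=\frac{\langle k/2\rangle}{[k/2]}-\frac{\langle k+r\rangle}{[k+r]}-\frac{[k+2r]}{U-\langle k+2r\rangle}
=[\tfrac k2+r]\left(\frac1{[\frac k2][k+r]}-\frac{2\langle\frac k2+r\rangle}{U-\langle k+2r\rangle}\right).$$
As $\frac k2+r>0$, the first factor is positive and the second is a decreasing function of $k$. This proves the claim again. ∎

**Proposition 2.3** — *Let $\alpha\ge\beta$ and $2\le m\le n$. If the four numbers $g_{\ell+1}$, $g_{\ell+2}$, $g_{N-2}$, $g_{N-1}$ are non-negative (resp. positive), then all $g_k$ with $\ell\le k\le N$ are non-negative (resp. positive).*

*Proof.* We have $g_N=1$, and $g_\ell=H_n/H_\ell>0$ by (2.1). Note that $\varepsilon\ge0$, and take $k_0$ as in Lemma 2.2.

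For $\ell+2\le k<k_0$, relation (2.2) writes $g_{k+1}$ as a non-negative multiple of $g_k$ plus a positive multiple of $g_{k-1}$. Upward induction gives the assertion for all indices up to $k_0$.

For $k_0\le k\le N-2$, the same relation writes $g_{k-1}$ as a non-negative multiple of $g_k$ plus a positive multiple of $g_{k+1}$. Downward induction covers the remaining indices. ∎

## 3. The highest coefficients

By the symmetry in (2.1),
$$g(m,n;\ell+j)\,H_{\ell+j}=g(m,\ell+j;n)\,H_n\qquad(m\le n). \tag{3.1}$$
Here $n=m+(\ell+j)-j$. So the lowest coefficients of one product are positive multiples of the highest coefficients of other products, and it is enough to compute the latter.

Keeping the notation $N=m+n$, define
$$R(m,n):=\frac{[m-1][n-1]\,[N+r-\frac12][N+2r-\frac12]}{[m+r][n+r]\,[N+\alpha-1][N+\beta-1]},\qquad 
Q(m,n):=[r+\tfrac12]+\frac{[d]^2}{[\frac12]}\,R(m,n). \tag{3.2}$$

**Proposition 3.1** — *For $m,n\ge1$ one has*
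$$g(m,n;N-1)=\varepsilon\,\frac{[m][n][N+2r]}{[m+r][n+r][N+r]} . \tag{3.3}$$
*For $m,n\ge2$ one has*
$$g(m,n;N-2)=\frac{[m][n]\,[N+2r-1][N+\alpha-1][N+\beta-1]}{[1][m+r-\frac12][n+r-\frac12][N+r-\frac12][N+r-1]^2}\;Q(m,n). \tag{3.4}$$
*In particular, these coefficients have the signs of $\alpha-\beta$ and of $Q(m,n)$ respectively.*

*Proof.* Take $k=N$ in (2.2). Since $g_{N+1}=0$, $g_N=1$ and $\Psi(N+1)=0$, we get $g_{N-1}=\varepsilon\Psi(N)/\kappa_N$. This is (3.3), because
$$\langle N+2x\rangle-V=2[m+x][n+x]\qquad(x\in\mathbb R). \tag{3.5}$$

Now fix $N\ge4$, let $m,n\ge1$ with $m+n=N$, and put $\nu:=N+r$ and $P:=[m+r][n+r]$. For $k=N-1$, relation (2.2) reads
$$\kappa_{N-1}g_{N-2}=\theta_{N-1}+\varepsilon\bigl(\Psi(N-1)-\Psi(N)\bigr)g_{N-1}.$$
By (1.1), (1.2) and (3.5), the quantities occurring here are
$$\theta_{N-1}=\frac{4[m][n][\nu+r][r+\frac12]}{[\nu-\frac12]}\Bigl(1-\frac{[d]^2}{[\nu]^2}\Bigr),\qquad 
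\kappa_{N-1}=\frac{4[1][\nu+r][m+r-\frac12][n+r-\frac12]}{[\nu+r-1]},$$
$$\Psi(N-1)=\frac{4[1][\nu+r][m-\frac12][n-\frac12]}{[\nu-1]},\qquad 
\Psi(N)=\frac{4[\frac12][\nu+r+\frac12][m][n]}{[\nu]} .$$
Consequently the number
$$L:=\frac{[1][m+r-\frac12][n+r-\frac12][\nu-\frac12]}{[m][n][\nu+r-1]}\;g_{N-2} \tag{3.6}$$
satisfies
$$L=[r+\tfrac12]\Bigl(1-\frac{[d]^2}{[\nu]^2}\Bigr)+\frac{[d]^2[\nu-\frac12]}{[\frac12][\nu]}
\left(\frac{2\langle\frac12\rangle[\nu+r]}{[\nu-1]}\cdot\frac{[m-\frac12][n-\frac12]}{P}-\frac{[\nu+r+\frac12]}{[\nu]}\cdot\frac{[m][n]}{P}\right). \tag{3.7}$$

By (3.5), each product $[m+x][n+x]$ differs from $P$ by an amount that depends on $m,n$ only through $N$. In particular
$$\xi:=\frac{[m-1][n-1]}{P}=1-\frac{[r+1][\nu-1]}{P}.$$
So (3.7) has the form $L=L_0+(L_1-L_0)\xi$, where $L_0$ and $L_1$ depend on $m,n$ only through $N$.

We find $L_0$ by taking $m=1$. Then $\xi=0$ and $g_{N-2}=\gamma_{N-1}$, so (3.6) gives
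$$L_0=[r+\tfrac12]\Bigl(1-\frac{[d]^2}{[\nu-1]^2}\Bigr)=\frac{[r+\frac12][N+\alpha-1][N+\beta-1]}{[\nu-1]^2}.$$
The value $L_1$ corresponds to $1/P=0$. It is therefore obtained from (3.7) by replacing both quotients with denominator $P$ by $1$. Using $[\nu]^2-[\nu-1]^2=2[1][\nu-\frac12]\langle\nu-\frac12\rangle$, we get
$$L_1-L_0=\frac{[d]^2[\nu-\frac12]}{[\frac12][\nu]^2[\nu-1]^2}\;E,$$
where
$$E:=2\langle\tfrac12\rangle[\nu+r][\nu][\nu-1]-[\nu+r+\tfrac12][\nu-1]^2+2[\tfrac12][1]\langle\nu-\tfrac12\rangle[r+\tfrac12].$$

We claim that $E=[\nu]^2[\nu+r-\frac12]$. Treat $\nu$ and $r$ as independent variables. Both sides are linear combinations of $e^{\pm hr}$, so it suffices to compare them at two values of $r$. At $r=-\frac12$ both equal $[\nu]^2[\nu-1]$, since $2\langle\frac12\rangle[\nu-\frac12]=[\nu]+[\nu-1]$. At $r=-\nu$ both equal $-[\frac12][\nu]^2$. This proves the claim.

It follows that $L=[N+\alpha-1][N+\beta-1]\,Q(m,n)/[\nu-1]^2$, which is (3.4). ∎

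**Lemma 3.2** — *Let $\alpha\ge\beta$ and $\alpha+\beta<-1$. Then $R(m,n)$ is strictly increasing in each of the real variables $m,n\ge2$.*

*Proof.* Put $\rho:=r+1$, so that $0\le d<\rho<\frac12$, and put $v:=N+r-1$. The function $C(x):=\coth(hx)$ is strictly convex on $(0,\infty)$. We have
$$\frac1h\,\frac{\partial}{\partial n}\log R=C(n-1)-C(n-1+\rho)+C(v+\tfrac12)+C(v+\rho-\tfrac12)-C(v+d)-C(v-d).$$
Convexity gives the three inequalities
$$\begin{aligned}
C(n-1)-C(n-1+\rho)&>C(v-\rho)-C(v),\\
C(v+\tfrac12)+C(v+\rho-\tfrac12)&\ge C(v+\rho)+C(v),\\
-C(v+d)-C(v-d)&\ge-C(v+\rho)-C(v-\rho).
\end{aligned}$$
The first holds because $n-1<N-2=v-\rho$, the second because $\rho\le\frac12$, and the third because $0\le d\le\rho$. The right-hand sides add up to zero, so the derivative is positive. Since $R$ is symmetric in $m$ and $n$, the lemma follows. ∎

## 4. Non-negative linearization

We begin with a single product. The case $m=0$ is trivial. For $m=1\le n$ we have $p_1p_n=p_{n+1}+g(1,n;n)p_n+\gamma_np_{n-1}$, and by (3.3) the middle coefficient has the sign of $\alpha-\beta$. The remaining cases are covered by the following theorem.

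**Theorem 4.1** — *Let $2\le m\le n$. All coefficients $g(m,n;k)$ of the product $p_mp_n$ are non-negative if and only if*
$$\alpha\ge\beta\qquad\text{and}\qquad Q(m,n-m+2)\ge0 .$$
*If both inequalities are strict, then $g(m,n;k)>0$ for $n-m\le k\le n+m$.*

*Proof.* By (3.1) and Proposition 3.1, the numbers $g_{\ell+1}$ and $g_{N-1}$ have the sign of $\alpha-\beta$. The numbers $g_{\ell+2}$ and $g_{N-2}$ have the signs of $Q(m,\ell+2)$ and $Q(m,n)$ respectively. This proves necessity.

For sufficiency, by Proposition 2.3 we need only show that $Q(m,n)\ge0$, with strict inequality if both hypotheses are strict. If $r\ge-\frac12$, this is clear from (3.2). If $r<-\frac12$, then $Q(m,n)\ge Q(m,\ell+2)$ by Lemma 3.2, because $n\ge\ell+2$. ∎

Let $\Gamma_q$ be the set of pairs $(\alpha,\beta)$ with $\alpha\ge\beta>-1$ and $Q(2,2)\ge0$. Written out, with $[x]=\frac12(q^{-x}-q^x)$, the last condition is
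$$[1]^2\,[\tfrac{\alpha-\beta}{2}]^2\,[\tfrac{\alpha+\beta+7}{2}]\,[\alpha+\beta+\tfrac72]\;+\;[\tfrac12]\,[\tfrac{\alpha+\beta+1}{2}]\,[\tfrac{\alpha+\beta+4}{2}]^2\,[\alpha+3]\,[\beta+3]\;\ge\;0. \tag{4.1}$$

**Theorem 4.2** — *Let $0<q<1$ and $\alpha,\beta>-1$. The following are equivalent:*

*(i) $g(m,n;k)\ge0$ for all $m,n,k$;*

*(ii) $g(1,1;1)\ge0$ and $g(2,2;2)\ge0$;*

*(iii) $(\alpha,\beta)\in\Gamma_q$, that is, $\alpha\ge\beta$ and (4.1) holds.*

*Suppose these conditions hold and $\alpha>\beta$. Then $g(m,n;k)>0$ whenever $|n-m|\le k\le m+n$, except that $g(2,2;2)=0$ when (4.1) is an equality.*

*Proof.* Clearly (i) implies (ii), and (ii) is equivalent to (iii) by Proposition 3.1.

Assume (iii). Then $Q(m,n)\ge0$ for all $m,n\ge2$. This follows from (3.2) if $r\ge-\frac12$, and from Lemma 3.2 otherwise. Theorem 4.1 and the remarks before it now give (i).

If in addition $\alpha>\beta$, the same argument shows that $Q(m,n)>0$ for all $m,n\ge2$ with $(m,n)\neq(2,2)$. Since $(m,n-m+2)=(2,2)$ only for $m=n=2$, the last assertion follows from Theorem 4.1 for every product other than $p_2^2$. In $p_2^2$, the coefficients with $k\ne2$ are positive by (3.1) and (3.3). ∎

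**Remark 4.3** — At $z=q^{1/2}$ the value of $p_n$ is a positive multiple of $\prod_{j=1}^n(1-q^{\alpha+j})(1+q^{\beta+j})(1+q^j)$ (cf. [AW]), and is therefore positive. Normalized to equal $1$ at this point, the continuous $q$-Jacobi polynomials thus define a polynomial hypergroup in the sense of [L] exactly when $(\alpha,\beta)\in\Gamma_q$.

Other choices of signs give nothing new. If polynomials $\pm p_n$ have non-negative linearization, the top coefficients force the signs to be $1$ or $(-1)^n$. By (1.2), the second choice amounts to interchanging $\alpha$ and $\beta$.

## 5. Dependence on $q$ and limit cases

Put $u:=\alpha+\beta+1$. From (3.2) one finds
$$\lim_{h\to0}\frac{Q(2,2)}{h}=\frac{(u+5)\,G(\alpha,\beta)}{8(u+3)^2(\alpha+3)(\beta+3)}, \tag{5.1}$$
where
$$G(\alpha,\beta):=u(u+5)(u+3)^2-(u^2-7u-24)(\alpha-\beta)^2 .$$
Gasper's region [G2] for Jacobi polynomials is
$$\Gamma_1:=\{(\alpha,\beta)\mid\alpha\ge\beta>-1,\ G(\alpha,\beta)\ge0\}.$$

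It is clear from (4.1) that $\Delta\subset\Gamma_q$, and that $\Gamma_q$ contains no point with $\alpha=\beta<-\frac12$. For the remaining points with $\alpha\ge\beta$ we have $0<d<\rho<\frac12$, where $\rho=r+1$. At such a point (4.1) says that $\Lambda(h)\ge1$, where
$$\Lambda(h):=\frac{[d]^2\,[1]^2\,[2\rho+\frac32]\,[\rho+\frac52]}{[\frac12-\rho]\,[\frac12]\,[\rho+1]^2\,[\rho+2-d]\,[\rho+2+d]} .$$

**Lemma 5.1** — *For $0<d<\rho<\frac12$, the function $\Lambda$ is strictly decreasing on $(0,\infty)$ and tends to $0$ as $h\to\infty$.*

*Proof.* Let $x_1,\dots,x_6$ and $y_1,\dots,y_6$ be the arguments in the numerator and denominator, listed with multiplicity. Then
$$\sum x_i-\sum y_i=2d-1<0,\qquad \sum x_i^2=\sum y_i^2=2d^2+5\rho^2+11\rho+\tfrac{21}2. \tag{5.2}$$
The first relation gives the limit.

Put $F(y):=y\coth y$ and $W(x):=\#\{i\mid x_i>x\}-\#\{i\mid y_i>x\}$. Then
$$\frac{\Lambda'(h)}{\Lambda(h)}=\frac1h\sum_i\bigl(F(hx_i)-F(hy_i)\bigr)=\int_0^\infty F'(hx)\,W(x)\,dx .$$
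By (5.2), $\int_0^\infty W\,dx=2d-1$ and $\int_0^\infty xW\,dx=0$. Inspection of the twelve arguments shows that $W\le0$ on $(d,\rho+2-d)$, and that $W\ge0$ on $(0,d)$ and on $(\rho+2-d,\infty)$.

We have $F'(0)=0$ and
$$F'''(y)=\frac{3\sinh2y-2y(2+\cosh2y)}{\sinh^4y}<0\qquad(y>0),$$
as the power series of the numerator shows. So $x\mapsto F'(hx)$ is strictly concave. Let $c_0+c_1x$ be the affine function that agrees with it at $d$ and at $\rho+2-d$. Then $c_0>0$, and $(F'(hx)-c_0-c_1x)W(x)\le0$ for $x>0$. Hence $\Lambda'/\Lambda\le c_0(2d-1)<0$. ∎

**Theorem 5.2** — *For $0<q<q'<1$ one has*
$$\Delta\subsetneq\Gamma_q\subsetneq\Gamma_{q'}\subsetneq\Gamma_1 .$$
*Let $\alpha\ge\beta>-1$ and $\alpha+\beta<-1$. If $G(\alpha,\beta)\le0$, then $(\alpha,\beta)$ lies in no $\Gamma_q$ with $q<1$. If $G(\alpha,\beta)>0$, there is a unique $q_0\in(0,1)$ such that $(\alpha,\beta)\in\Gamma_q$ exactly for $q_0\le q<1$. In particular, $\bigcap_q\Gamma_q=\Delta$.*

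*Proof.* Let $\alpha+\beta<-1$. If $\alpha=\beta$, then $G<0$ and the point lies in no $\Gamma_q$. If $\alpha>\beta$, then $\Lambda(0+)-1$ has the sign of $G(\alpha,\beta)$, by (5.1). Everything except the strictness of the inclusions now follows from Lemma 5.1.

For fixed $h$, the quantity $\Lambda$ is continuous on the triangle $0<d<\rho<\frac12$. It tends to $0$ as $d\to0$ with $\rho$ fixed, and to $\infty$ as $\rho\to\frac12$ with $d$ fixed. So it takes the value $1$. Thus each $\Gamma_q$ contains a point outside $\Delta$ that belongs to no region with a smaller base. This gives all three strict inclusions. ∎

Letting $n\to\infty$ instead, we obtain a criterion for the cosine expansion of $p_m$. For the corresponding question about Jacobi polynomials see [AG].

**Corollary 5.3** — *Let $m\ge2$. All coefficients of $p_m$ as a Laurent polynomial in $z$ are non-negative if and only if $\alpha\ge\beta$ and*
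$$[\tfrac12][r+\tfrac12][m+r]+[d]^2[m-1]\ge0. \tag{5.3}$$

*Proof.* By (1.2), $b_n\to0$ and $\gamma_n\to1$. Hence $g(m,n;n+j)$ tends to the coefficient of $z^j$ in $p_m$ as $n\to\infty$. Also $R(m,n)\to[m-1]/[m+r]$. Passing to the limit in Proposition 3.1, we see that the coefficients of $z^{m-1}$ and $z^{m-2}$ have the signs of $\alpha-\beta$ and of the left-hand side of (5.3). This proves necessity.

Conversely, let $\alpha\ge\beta$. If (5.3) is strict, then Theorem 4.1 applies for all large $n$, and we let $n\to\infty$. If (5.3) is an equality, increase $d$ slightly with $r$ fixed and use continuity. ∎

## 6. Computation of the recurrence

In this section we prove Theorem 2.1. For fixed $m,n$ and $k\ge2$, both sides of (2.2) are real analytic in $\alpha,\beta>-1$. We may therefore assume that $\alpha,\beta>\frac12$. Then $|a|,|b|<q$, so (1.4) applies and $w$ is holomorphic near the annulus $q\le|z|\le q^{-1}$.

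Put $\omega:=z-z^{-1}$ and
$$c:=\langle r-\tfrac12\rangle,\qquad s:=[r-\tfrac12],\qquad \mu_k:=[k+r+\tfrac12].$$
Define an operator $K$ on $\mathbb C[X]$ by
$$Kf(z):=\omega\,\bigl(A(z)f(qz)-A(z^{-1})f(q^{-1}z)\bigr).$$
By (1.3),
$$A(z)\,p_j(qz)=\tfrac12\bigl(\lambda_jp_j+\omega^{-1}Kp_j\bigr). \tag{6.1}$$

**Lemma 6.1** — *One has*
$$Kp_k=-\mu_k\,p_{k+1}+\frac{[\frac12]}{\langle\frac12\rangle}\,\lambda_kb_k\,p_k+\mu_k\gamma_k\,p_{k-1}.$$

*Proof.* Under $z\mapsto q^{\pm1}z$, the variable $X$ becomes $\langle1\rangle X\mp[1]\omega$. Hence $Y(Xf)=\langle1\rangle X\,Yf-[1]Kf$, and so
$$[1]\,Kp_k=(\langle1\rangle\lambda_k-Y)(Xp_k).$$
Now insert the recurrence relation for $Xp_k$ and use $\lambda_{k\pm1}=\langle1\rangle\lambda_k\pm[1]\mu_k$. ∎

Fix $m,n,k$ and put
$$S_1:=I\bigl((Kp_m)p_np_k\bigr),\qquad S_2:=I\bigl(p_m(Kp_n)p_k\bigr),\qquad S_3:=I\bigl(p_mp_n(Kp_k)\bigr),$$
$$Z:=I\bigl((sX+2[d])\,p_mp_np_k\bigr).$$

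**Lemma 6.2** — *One has*
$$\begin{pmatrix}c&\lambda_k&\lambda_n\\ \lambda_k&c&\lambda_m\\ \lambda_n&\lambda_m&c\end{pmatrix}
\begin{pmatrix}S_1\\S_2\\S_3\end{pmatrix}=-Z\begin{pmatrix}\lambda_m\\ \lambda_n\\ \lambda_k\end{pmatrix}.$$

*Proof.* By symmetry it suffices to prove the first row. The function
$$2q^{r+1/2}w(z)A(z)=w_+(qz)\,w_+(z^{-1})$$
is invariant under $z\mapsto1/(qz)$. Put
$$\varphi(z):=[d]+\tfrac12\bigl(q^{1/2-r}z-q^{r-1/2}z^{-1}\bigr)=[d]+\tfrac12(sX+c\,\omega).$$
Since $(1-az)(1-bz)=1+2q^{r+1/2}[d]z-q^{2r+1}z^2$, we have $\varphi(1/(qz))=-\omega A(z)$.

Substitute $z\mapsto1/(qz)$ in the left-hand integral below, and move the contour back to the unit circle. This gives
$$\oint A(z)p_m(qz)\;p_n(z)p_k(z)\,\varphi(z)\,w(z)\frac{dz}{z}
=-\oint\omega\,p_m(z)\;A(z)p_n(qz)\;A(z)p_k(qz)\,w(z)\frac{dz}{z}.$$
Insert (6.1) on both sides. The factors $\omega^{-1}$ cause no difficulty, because $w$ has double zeros at $z=\pm1$. Terms that are odd under $z\mapsto z^{-1}$ integrate to zero. The even terms give
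$$\tfrac14(\lambda_mZ+cS_1)=-\tfrac14(\lambda_kS_2+\lambda_nS_3),$$
which is the first row. ∎

From now on write $\lambda:=\lambda_k$ and $\mu:=\mu_k$. Multiplying the system in Lemma 6.2 by the adjugate matrix gives
$$D_0\,S_3+D_1\,Z=0. \tag{6.2}$$
Here $D_0$ is the determinant of the matrix, and $D_1$ is the determinant obtained by replacing its last column by $(\lambda_m,\lambda_n,\lambda)^t$. Since $\lambda_m^2+\lambda_n^2=1+UV$ and $2\lambda_m\lambda_n=U+V$, we have
$$\begin{aligned}
D_0&=c\,(c^2-\lambda^2-1-UV)+\lambda\,(U+V),\\
D_1&=\lambda\,(c^2-\lambda^2+1+UV)-c\,(U+V).
\end{aligned}\tag{6.3}$$
Expand $S_3$ by Lemma 6.1 and $Z$ by the recurrence for $Xp_k$. After using (2.1) and dividing by $H_k$, relation (6.2) becomes
$$(sD_1-\mu D_0)\,\gamma_{k+1}\,g_{k+1}+M\,g_k+(sD_1+\mu D_0)\,g_{k-1}=0, \tag{6.4}$$
where
$$M:=b_k\Bigl(\frac{[\frac12]}{\langle\frac12\rangle}\lambda D_0+sD_1\Bigr)+2[d]\,D_1 .$$
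It remains to simplify the three coefficients. Each of them turns out to contain the positive factor
$$J:=\lambda^2-c^2=[k+1][k+2r].$$

**Lemma 6.3** — *One has $sD_1+\mu D_0=J\kappa_k$ and $(sD_1-\mu D_0)\gamma_{k+1}=-J\theta_k$.*

*Proof.* The addition formulas give
$$\mu c-s\lambda=[k+1],\qquad \mu c+s\lambda=[k+2r],$$
$$\mu\lambda-sc=[k+1]\langle k+2r\rangle,\qquad \mu\lambda+sc=[k+2r]\langle k+1\rangle .$$
Collecting the coefficients of $UV$, $U+V$ and $1$ in (6.3), we obtain
$$\begin{aligned}
sD_1+\mu D_0&=-[k+1]\,\bigl(UV-\langle k+2r\rangle(U+V)+\langle k+2r\rangle^2\bigr),\\
sD_1-\mu D_0&=[k+2r]\,\bigl(UV-\langle k+1\rangle(U+V)+\langle k+1\rangle^2\bigr).
\end{aligned}$$
Factoring the two brackets gives the assertion. ∎

**Lemma 6.4** — *One has $M=J\varepsilon\,\bigl(\Psi(k+1)-\Psi(k)\bigr)$.*

*Proof.* Put $T:=[k+r][k+r+1]$. Then
$$T=\lambda^2-\langle\tfrac12\rangle^2=J+[r][r-1],\qquad [r-1]=s\langle\tfrac12\rangle-c[\tfrac12].$$
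With the value of $b_k$ from (1.2), this gives
$$M=\frac{2[d]}{T}\Bigl(TD_1-[r]\bigl([\tfrac12]\lambda D_0+\langle\tfrac12\rangle sD_1\bigr)\Bigr)
=\frac{2[d]}{T}\Bigl(JD_1-[r][\tfrac12]\,(\lambda D_0+cD_1)\Bigr).$$
By (6.3), $\lambda D_0+cD_1=J\,(U+V-2c\lambda)$. Moreover,
$$c+[r][\tfrac12]=\langle r\rangle\langle\tfrac12\rangle,\qquad c^2+2c[r][\tfrac12]=\langle r-\tfrac12\rangle\langle r+\tfrac12\rangle=\langle\tfrac12\rangle^2+[r]^2 .$$
Therefore
$$M=\frac{2[d]JB}{T},\qquad B:=\lambda\,\bigl(UV+\langle r\rangle^2-T\bigr)-\langle r\rangle\langle\tfrac12\rangle(U+V). \tag{6.5}$$

On the other hand, expanding the numerator of $\Psi$ in terms of $y:=k+r$ gives
$$\Psi(k)=-\frac{UV+\langle r\rangle^2}{[y]}-[y]+\langle r\rangle(U+V)\frac{\langle y\rangle}{[y]}-[r](U-V).$$
When $y$ increases by $1$, the functions $[y]$, $1/[y]$ and $\langle y\rangle/[y]$ change by
$$2[\tfrac12]\lambda,\qquad -\frac{2[\frac12]\lambda}{T},\qquad -\frac{2[\frac12]\langle\frac12\rangle}{T}$$
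respectively. Hence $\Psi(k+1)-\Psi(k)=2[\frac12]B/T$. Comparison with (6.5) proves the lemma. ∎

Substituting Lemmas 6.3 and 6.4 into (6.4) and dividing by $J$, we obtain (2.2). This proves Theorem 2.1. ∎

## References

[A] R. Askey, *Orthogonal Polynomials and Special Functions*, SIAM, Philadelphia, 1975.

[AG] R. Askey and G. Gasper, Jacobi polynomial expansions of Jacobi polynomials with non-negative coefficients, *Proc. Cambridge Philos. Soc.* 70 (1971), 243–255.

[AW] R. Askey and J. Wilson, Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, *Mem. Amer. Math. Soc.* 54 (1985), no. 319.

[G1] G. Gasper, Linearization of the product of Jacobi polynomials I, *Canad. J. Math.* 22 (1970), 171–175.

[G2] G. Gasper, Linearization of the product of Jacobi polynomials II, *Canad. J. Math.* 22 (1970), 582–593.

[G3] G. Gasper, A convolution structure and positivity of a generalized translation operator for the continuous $q$-Jacobi polynomials, in *Conference on Harmonic Analysis in Honor of Antoni Zygmund*, Wadsworth, 1983, 44–59.

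[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[H] E. A. Hylleraas, Linearization of products of Jacobi polynomials, *Math. Scand.* 10 (1962), 189–200.

[K] S. Kahler, Nonnegative and strictly positive linearization of Jacobi and generalized Chebyshev polynomials, *Constr. Approx.* 54 (2021), 207–236.

[L] R. Lasser, Orthogonal polynomials and hypergroups, *Rend. Mat.* (7) 3 (1983), 185–209.

[R] M. Rahman, The linearization of the product of continuous $q$-Jacobi polynomials, *Canad. J. Math.* 33 (1981), 961–987.

[S] R. Szwarc, Orthogonal polynomials and a discrete boundary value problem I, II, *SIAM J. Math. Anal.* 23 (1992), 959–964 and 965–969.
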